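\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbD}{\mathbb D}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\la}{\mathrm{la}}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PGL}{\mathrm{PGL}}
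\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Dr}{\Omega_{\mathrm{Dr}}}

\begin{document}

\title{Bernstein--Zelevinsky duality on Drinfeld spaces via \v{C}ech cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Su and Wu proved that the compactly supported cohomology of equivariant vector bundles on Drinfeld spaces carries Grothendieck--Serre duality to Bernstein--Zelevinsky duality of locally analytic representations. We give a short proof of this theorem and of its extension to smooth partially proper spaces. The Bernstein--Zelevinsky dual of the linear dual of a \v{C}ech complex is the subcomplex of finitely supported cochains, and the theorem follows from this by classical Serre duality for Stein spaces. The proof needs no analytic stacks, no six-functor formalism and no compactly supported cohomology of affinoids.
\end{abstract}
\maketitle
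\tableofcontents

\section{Introduction}

Fix finite extensions $E\supset L\supset\bbQ_p$ and an integer $n\geq2$. Removing the $L$-rational hyperplanes from $\bbP^{n-1}_E$ leaves the Drinfeld space $\Dr$, a smooth Stein space on which $G=\PGL_n(L)$ acts. The compactly supported cohomology of a $G$-equivariant vector bundle $\calF$ on $\Dr$ is a locally analytic representation of $G$.

Both bundles and representations have a duality. On a smooth space of dimension $d$ with canonical bundle $\omega$, put
\[
 \calF':=\calF^\vee\otimes\omega,\qquad \bbD_{\GS}(\calF):=\calF'[d].
\]
For a complex $V$ of solid locally analytic representations in the sense of \cite{RR22,RR23}, the Bernstein--Zelevinsky dual of \cite{SW} is
\[
 \bbD_{\BZ}(V):=R\uHom_{G}(V,\calC^{\la}_c(G,E)).
\]
This note gives a short proof of the following theorem of Li--Su--Wu \cite[Thm.~1.1]{LSW}.

\begin{theorem}[Corollary~\ref{cor:Drinfeld}]\label{thm:intro}
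For every $G$-equivariant vector bundle $\calF$ on $\Dr$, there is an isomorphism
\[
 \bbD_{\BZ}(R\Gamma_c(\Dr,\calF))\simeq R\Gamma_c(\Dr,\bbD_{\GS}(\calF))
\]
in the derived category of locally analytic representations of $G$.
\end{theorem}

We also prove their general statement \cite[Thm.~3.16]{LSW}, in which $G$ is any $p$-adic Lie group acting properly and cocompactly on a smooth partially proper space (Theorem~\ref{thm:main}).

Here is the argument for $\Dr$. Let $C$ be the \v{C}ech complex of $\calF'$ for the affinoid covering indexed by the chambers of the building. It resolves $H^0(\Dr,\calF')$. By the Hahn--Banach theorem its linear dual $C^\vee$ resolves $H^0(\Dr,\calF')^\vee$, which is $H^{n-1}_c(\Dr,\calF)$ by Serre duality. Evaluating functions at $1\in G$ gives a map of complexes
\begin{equation}\label{eq:ev}
 \ev\colon\uHom_G(C^\vee,\calC^{\la}_c(G,E))\longrightarrow C^{\vee\vee}=C.
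\end{equation}
Frobenius reciprocity shows that the source computes $\bbD_{\BZ}(C^\vee)$, and that $\ev$ identifies it with the finitely supported cochains. These compute $R\Gamma_c(\Dr,\calF')$, which proves the theorem. For a space that is not Stein, one adds a Mayer--Vietoris argument.

\begin{remark}
The proof in \cite{LSW} follows Fargues \cite{Far} and resolves $R\Gamma_c(\Dr,\calF)$ by the compactly supported cohomology of affinoids. As explained in \cite[Rem.~1.2]{LSW}, this is what brings in the analytic geometry of Clausen--Scholze. That proof uses six functors on Tate stacks and Serre duality for affinoids (\S\S2.1--2.2 there), a comparison of two compactly supported cohomologies (\S2.3), the theorem that $R\Gamma_c$ of a vector bundle on a smooth affinoid is a shifted Smith space (\S2.4), and descent on the stacks $[X/G^{\la}]$ (\S\S3.2--3.3). The variant in \cite[Rem.~3.17]{LSW} drops the comparison and keeps the rest.

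We use none of these. A posteriori, $C^\vee$ is the alternating form of their resolution. The simplification is that its terms are duals of Banach spaces by construction and its exactness is dual to Theorem~B, so the terms never have to be interpreted as cohomology groups. The only geometric duality we use is the classical one for Stein spaces, which involves no group.
\end{remark}

\begin{remark}
The use of a $G$-stable affinoid covering, and of its finitely supported cochains, is taken from \cite{Far,LSW}. Lemma~\ref{lem:key} is a form of the Strauch--Wu formula for the dual of a compact induction \cite[Thm.~5.3]{SW}. We reprove it, without the Poincar\'e duality for compact groups used in \cite[Prop.~3.2]{LSW}. Our model for \eqref{eq:ev} is the formula $H^*(\Gamma,\bbZ[\Gamma])=H^*_c(X,\bbZ)$ for a discrete group acting properly and cocompactly on a contractible complex \cite[\S VIII.7]{Bro}, together with its analogue for smooth representations in \cite{SS97}. Globalizing Serre duality by dualizing the \v{C}ech complex of a Stein covering is classical in complex geometry \cite{AK}. Finally, \cite[Rem.~1.6]{LSW} reports that Rodr\'iguez Camargo had earlier shown these representations to be prim in the sense of six functors. We know that work only through this report.
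\end{remark}

\noindent\textbf{Convention and Notation.}
Rigid spaces are separated adic spaces locally of finite type over $E$ that have a countable affinoid covering. Throughout, $X$ is a nonempty partially proper rigid space. A subset is \emph{compact} if it is closed and quasi-compact. We use two standard properties of $X$; see \cite[Rem.~1.3.19, \S5.1]{Hub} and \cite[\S\S2--3]{AL}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $Y\subset X$ is a partially proper open, for example $X$ itself or a Stein open, then the closure in $X$ of a quasi-compact open of $Y$ is compact and lies in $Y$.
\item\label{P2} $X$ is covered by affinoid opens $V$ for which there are an affinoid open $W\supset V$ and a closed immersion of $W$ into a closed unit polydisc that sends $V$ into the open unit polydisc.
\end{enumerate}
Topological vector spaces are regarded as solid $E$-vector spaces. Tensor products are solid, and $M^\vee:=\uHom_E(M,E)$ is the underived dual, applied termwise to complexes.

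For a $p$-adic Lie group $G$, let $\calD(G)=\calD^{\la}(G,E)$ be the distribution algebra. Write $\uHom_G$ for $\uHom_{\calD(G)}$ and $R\Gamma(G,-)$ for $R\uHom_G(E,-)$. We work in the derived category of solid $\calD(G)$-modules, which contains that of locally analytic representations as a full subcategory \cite[Thm.~A]{RR23}. Since $E[G]$ is dense in $\calD(G)$, a $G$-equivariant map of $\calD(G)$-modules with quasi-separated target is $\calD(G)$-linear. In the definition of $\bbD_{\BZ}$, homomorphisms are taken for the action $(gf)(x)=f(g^{-1}x)$, and $G$ acts on the result through $(gf)(x)=f(xg)$.

\medskip
\noindent\textbf{Overview.}
Section~\ref{sec:cech} collects what we need about \v{C}ech complexes. Section~\ref{sec:equivariant} adds the group action and proves the theorems.

\section{\v{C}ech complexes and Serre duality}\label{sec:cech}

\subsection{Functional analysis}
We use the following basic facts from \cite[\S3, in particular Thm.~3.40]{RR22} and \cite[Appendix~A]{Bos}.
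\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A continuous surjection of Fr\'echet spaces is an epimorphism of solid spaces. On Fr\'echet spaces, $M\mapsto M^\vee$ is exact, turns countable products into direct sums, and satisfies $M^{\vee\vee}=M$. For a nuclear Fr\'echet space in the classical sense, $M^\vee$ is the strong dual, a countable increasing union of Banach spaces.
\item\label{F2} If $B$ is a Banach space and $N$ is a filtered colimit of Banach spaces, then $R\uHom_E(B^\vee,N)=B\otimes N$.
\end{enumerate}

The next lemma lets us check the quasi-isomorphisms between \v{C}ech complexes on underlying vector spaces. We will do so without further comment.

\begin{lemma}\label{lem:exact}
Let $A\to B\to C$ be a complex of solid spaces, each a countable increasing union of Fr\'echet spaces. If it is exact on underlying vector spaces, then it is exact.
\end{lemma}

\begin{proof}
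Write $A=\bigcup A_m$ and $B=\bigcup B_k$. Since $B$ and $C$ are quasi-separated, a map to either of them from a Fr\'echet space has closed kernel. So $N_k=\ker(B_k\to C)$ and $A_m\times_BN_k$ are Fr\'echet spaces. For fixed $k$, the images of the maps $A_m\times_BN_k\to N_k$ cover $N_k$. By Baire's theorem one image is not meagre, and by the open mapping theorem that map is surjective. It is then an epimorphism by \ref{F1}. The lemma follows since $\ker(B\to C)=\bigcup N_k$.
\end{proof}

\subsection{Compactly supported cohomology}
Let $\calF$ be a coherent sheaf on $X$ and let $\calU=(U_i)_{i\in I}$ be a countable family of opens. A \emph{simplex} is a nonempty finite set $\sigma\subset I$ with $U_\sigma:=\bigcap_{i\in\sigma}U_i\neq\emptyset$. The alternating \v{C}ech complex $C(\calU,\calF)$ has the Fr\'echet terms
\[
 C^q(\calU,\calF)=\prod_{|\sigma|=q+1}\calF_\sigma,\qquad \calF_\sigma:=\calF(U_\sigma)\otimes\det(E^\sigma).
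\]
If the $U_i$ are all affinoid or all Stein, then so are the $U_\sigma$. In these cases the complex computes $R\Gamma(\bigcup U_i,\calF)$, by Tate's acyclicity theorem and Kiehl's Theorem~B \cite{Kie}.

For an open $Y\subset X$, let $C(Y,\calF)$ be the complex attached to the family of \emph{all} affinoid opens of $Y$. This family is countable: an affinoid open is a finite union of rational subsets of members of a countable affinoid covering, and rational subsets can be defined by functions from a countable dense set. For a compact $Z\subset X$ and a partially proper open $Y\subset X$, put
\[
 C_Z(\calF):=\ker\bigl(C(X,\calF)\twoheadrightarrow C(X\setminus Z,\calF)\bigr),\qquad
 C_Y(\calF):=\bigcup_{Z\subset Y\text{ compact}}C_Z(\calF).
\]
The first complex represents $R\Gamma_Z(X,\calF)$. By excision and \ref{P1}, the second represents the usual compactly supported cohomology $R\Gamma_c(Y,\calF)=\varinjlim_ZR\Gamma_Z(Y,\calF)$, and the union can be taken over a sequence. We take $C_X(\calF)$ as the model of $R\Gamma_c(X,\calF)$.

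Call a covering \emph{star-finite} if each member is nonempty and meets only finitely many others. A quasi-compact subset then meets only finitely many members, so the covering is countable.

\begin{lemma}\label{lem:finite}
Let $\calU$ be a star-finite affinoid covering of $X$, and let $C_c(\calU,\calF)=\bigoplus_\sigma\calF_\sigma$ be the complex of finitely supported cochains. The restriction $C(X,\calF)\to C(\calU,\calF)$ induces a quasi-isomorphism $R\Gamma_c(X,\calF)\to C_c(\calU,\calF)$.
\end{lemma}

\begin{proof}
For a finite $J\subset I$, put $Z_J=X\setminus\bigcup_{i\notin J}U_i$. It is closed and lies in $\bigcup_{i\in J}U_i$, so it is compact. A compact set lies in $Z_J$ once $J$ contains the indices of all the $U_i$ that it meets. By the five lemma, restriction is a quasi-isomorphism
\[
 C_{Z_J}(\calF)\longrightarrow\ker\bigl(C(\calU,\calF)\twoheadrightarrow C((U_i)_{i\notin J},\calF)\bigr)=\prod_{\sigma\cap J\neq\emptyset}\calF_\sigma .
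\]
This product is finite. Now take the union over $J$.
\end{proof}

\subsection{Serre duality for Stein spaces}
We quote the following classical theorem.

\begin{theorem}[Chiarellotto, van der Put, Beyer]\label{thm:Serre}
Let $S$ be a smooth Stein space of pure dimension $d$ and let $\calF$ be a vector bundle on $S$. Then $H^i_c(S,\calF)=0$ for $i\neq d$. The trace $H^d_c(S,\omega)\to E$ induces a topological isomorphism
\[
 H^d_c(S,\calF)\xrightarrow{\ \sim\ }\calF'(S)^\vee
\]
onto the strong dual of the nuclear Fr\'echet space $\calF'(S)$. The traces are compatible with open immersions, and in particular with isomorphisms.
\end{theorem}

See \cite{Chi,vdP,Bey}, or the summary in \cite[\S5]{AGN}. For the last assertion see \cite[\S3]{vdP} or the main theorem of \cite{AL}. It implies that, for Stein opens $S_1\subset S_2$, extension by zero is the transpose of the restriction $\calF'(S_2)\to\calF'(S_1)$.

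The theorem also holds for the cohomology of $A=C_S(\calF)$ taken in solid spaces. To see this, apply Lemma~\ref{lem:exact} to $A^{i-1}\to A^i\to A^{i+1}$ for $i\ne d$, and to $A^{d-1}\to\ker(A^d\to A^{d+1})\to\calF'(S)^\vee\to0$.

\section{Duality for equivariant vector bundles}\label{sec:equivariant}

In this section $G$ is any $p$-adic Lie group.

\subsection{Bernstein--Zelevinsky duality and finite supports}
Let $K$ be a compact $p$-adic Lie group. We need two facts from the foundations of the solid theory.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For $\calD(K)$-modules $M,N$ one has $R\uHom_K(M,N)=R\Gamma(K,R\uHom_E(M,N))$ \cite[Prop.~A.2.1]{RR23}.
\item\label{R2} If $N$ is a direct sum of locally analytic Banach representations of $K$, then evaluation at $1$ is an isomorphism $R\Gamma(K,\calC^{\la}(K,E)\otimes N)\to N$. This says that $N$ is locally analytic in the derived sense \cite[Thm.~A and the remark after it]{RR23}.
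\end{enumerate}

Let $\Sigma$ be a countable $G$-set with open stabilizers. A \emph{locally analytic family} on $\Sigma$ consists of Banach spaces $B_\sigma$, $\sigma\in\Sigma$, and isomorphisms $g\colon B_\sigma\to B_{g\sigma}$ compatible with multiplication in $G$, such that the stabilizer of $\sigma$ acts locally analytically on $B_\sigma$. A compact open subgroup has finite orbits on $\Sigma$, and the product over each orbit is a locally analytic Banach representation of that subgroup. Hence $\bigoplus B_\sigma\subset\prod B_\sigma$ are $\calD(G)$-modules.

\begin{lemma}\label{lem:key}
Suppose that $\Sigma$ has finitely many orbits and compact stabilizers, and put $M=\prod_\sigma B_\sigma$. Then $\bbD_{\BZ}(M^\vee)$ is concentrated in degree $0$, and
\[
 \ev\colon\uHom_G(M^\vee,\calC^{\la}_c(G,E))\longrightarrow M^{\vee\vee}=M,\qquad
 \varphi\longmapsto\bigl(\lambda\mapsto\varphi(\lambda)(1)\bigr),
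\]
is a $G$-equivariant isomorphism onto $\bigoplus_\sigma B_\sigma$.
\end{lemma}

\begin{proof}
Since $\varphi$ commutes with left translation, we have
\begin{equation}\label{eq:coefficient}
 \varphi(\lambda)(x)=\varphi(x^{-1}\lambda)(1)=\lambda(x\cdot\ev(\varphi))\qquad(x\in G).
\end{equation}
This shows that $\ev$ is equivariant.

We may assume that $\Sigma$ is the orbit of one point $\sigma$. Let $K$ be its stabilizer and $B=B_\sigma$. By \ref{F1},
\[
 M^\vee=\bigoplus_{g\in G/K}gB^\vee=\calD(G)\otimes_{\calD(K)}B^\vee,
\]
and $\calD(G)$ is free over $\calD(K)$. Let $x$ run through representatives of $K\backslash G$. The map $f\mapsto(k\mapsto f(kx))_x$ identifies the $K$-representation $\calC^{\la}_c(G,E)$ with $\bigoplus_x\calC^{\la}(K,E)$. Therefore
\begin{align*}
 \bbD_{\BZ}(M^\vee)&=R\uHom_K\bigl(B^\vee,\textstyle\bigoplus_x\calC^{\la}(K,E)\bigr)&&\text{by Frobenius reciprocity,}\\
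 &=R\Gamma\bigl(K,\calC^{\la}(K,E)\otimes\textstyle\bigoplus_xB\bigr)&&\text{by \ref{R1} and \ref{F2},}\\
 &=\textstyle\bigoplus_xB&&\text{by \ref{R2}.}
\end{align*}
The composite sends $\varphi$ to the family $(b_x)$ defined by $\lambda(b_x)=\varphi(\lambda)(x)$ for $\lambda\in B^\vee$. By \eqref{eq:coefficient}, the component of $\ev(\varphi)$ at $x^{-1}\sigma$ is $x^{-1}b_x$. Since $x^{-1}\sigma$ runs exactly once through $\Sigma$, the lemma follows.
\end{proof}

\subsection{Equivariant \v{C}ech complexes}\label{subsec:equivariant}
Let $G$ act continuously on $X$ and let $\calF$ be a $G$-equivariant coherent sheaf. As usual, continuity means that every affinoid open $V$ has an open stabilizer, which acts continuously on $\calO(V)$ and on $\calF(V)$. The following lemma is well known; compare \cite[Prop.~2.7]{Pan} and \cite[Lem.~3.5]{LSW}.

\begin{lemma}\label{lem:analytic}
The stabilizer of $V$ acts locally analytically on $\calF(V)$.
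\end{lemma}

\begin{proof}
Choose power-bounded affinoid generators $t_k$ of $\calO(V)$ and generators $m_l$ of the module $\calF(V)$, finitely many of each. Let $A_0$ be the closed $\calO_E$-algebra generated by the $t_k$, and let $M_0=\sum_lA_0m_l$. Both are bounded open lattices. By continuity, there is a uniform open subgroup $H$ of the stabilizer that fixes each $t_k$ modulo $p^2A_0$ and each $m_l$ modulo $p^2M_0$. It acts by algebra automorphisms on $\calO(V)$ and semilinearly on $\calF(V)$, so $(h-1)M_0\subset p^2M_0$ for all $h\in H$. If $h_1,\dots,h_r$ is an ordered basis of $H$, then $h_1^{x_1}\cdots h_r^{x_r}$ acts by $\prod_j\exp(x_j\log h_j)$. This power series converges in operator norm on $\bbZ_p^r$.
\end{proof}

Thus $C(X,\calF)$ is a complex of $\calD(G)$-modules. In the same way, if an open $Y\subset X$ is stable under an open subgroup $H$, then $\calF(Y)=H^0(C(Y,\calF))$ is a $\calD(H)$-module. If $Y$ is also partially proper, then $C_Y(\calF)$ is stable under $\calD(H)$. Indeed, for a compact open $K\subset H$, the closures of the $K$-stable quasi-compact opens of $Y$ are cofinal among its compact subsets. For $Y=X$ this gives the action of $\calD(G)$ on $R\Gamma_c(X,\calF)$.

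Call an affinoid covering $\calU=(U_i)_{i\in I}$ of $X$ \emph{good} if it is star-finite, $I$ is a $G$-set with finitely many orbits and compact open stabilizers, and $gU_i=U_{gi}$.

\begin{proposition}\label{prop:cochains}
For a good covering $\calU$ and an equivariant coherent sheaf $\calF$,
\[
 \bbD_{\BZ}(C(\calU,\calF)^\vee)\simeq C_c(\calU,\calF)\simeq R\Gamma_c(X,\calF),
\]
and this object is locally analytic.
\end{proposition}

\begin{proof}
Each index lies in finitely many simplices, so the simplices form finitely many $G$-orbits. Their stabilizers are compact and open. Hence $C=C(\calU,\calF)$ is bounded, and Lemma~\ref{lem:analytic} shows that Lemma~\ref{lem:key} applies to each of its terms. The terms of $C^\vee$ are therefore acyclic for $\uHom_G(-,\calC^{\la}_c(G,E))$, so the source of \eqref{eq:ev} represents $\bbD_{\BZ}(C^\vee)$. The map $\ev$ is natural, so it commutes with the differentials, and it is an isomorphism onto $C_c(\calU,\calF)$.

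The second isomorphism is the equivariant map of Lemma~\ref{lem:finite}. The last assertion holds because, for a compact open subgroup, the terms of $C_c(\calU,\calF)$ are direct sums of locally analytic Banach representations.
\end{proof}

\subsection{The duality theorem}
From now on $X$ is smooth of pure dimension $d$ and $\calF$ is an equivariant vector bundle. We impose the hypothesis of \cite[Assumption~3.10]{LSW}.

\begin{assumption}\label{ass}
The translates of some affinoid open $U$ cover $X$, a compact open subgroup $K$ stabilizes $U$, and $gU$ meets $U$ for only finitely many $g\in G/K$.
\end{assumption}

In other words, $(gU)_{g\in G/K}$ is a good covering.

\begin{proposition}\label{prop:Serre}
There is a good covering $\calU$ such that $R\Gamma_c(X,\calF)[d]\simeq C(\calU,\calF')^\vee$ in the derived category of $\calD(G)$-modules.
\end{proposition}

Theorem~\ref{thm:intro} needs only the Stein case, which we treat first.

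\begin{proof}[Proof when $X$ is Stein]
Take any good covering. The map $\calF'(X)\to C(\calU,\calF')$ is a quasi-isomorphism by Theorem~B, hence so is its dual by \ref{F1}. Theorem~\ref{thm:Serre} identifies $\calF'(X)^\vee$ equivariantly with $H^d_c(X,\calF)\simeq R\Gamma_c(X,\calF)[d]$.
\end{proof}

\begin{proof}[Proof in general]
\emph{Step 1: a Stein covering.} Let $V\subset W$ be as in \ref{P2}, with coordinates $t_1,\dots,t_m\in\calO(W)$. The preimage of the open polydisc,
\[
 S=\bigcup_{N\geq1}\{x\in W: |t_k(x)|^N\leq|p|\text{ for all }k\},
\]
is Stein and contains $V$. It is stabilized by any subgroup that stabilizes $W$ and fixes the $t_k$ modulo $p\,\calO(W)^\circ$, so its stabilizer is open.

Choose finitely many such triples $V_a\subset S_a\subset W_a$, with the $V_a$ nonempty and covering $U$. Choose a compact open subgroup $H$ stabilizing all the $V_a$ and $S_a$. For $i=(a,gH)\in I:=\bigsqcup_aG/H$, put $U_i=gV_a$ and $S_i=gS_a$. Each $W_a$ is covered by finitely many translates of $U$. By Assumption~\ref{ass}, the sets $\{g\in G: gW_a\cap W_b\neq\emptyset\}$ are therefore relatively compact. So $\calS=(S_i)$ is star-finite, with simplices of bounded size, and $\calU=(U_i)$ is good.

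Both coverings compute $R\Gamma(X,\calF')$. By \ref{F1}, the transpose of restriction is a quasi-isomorphism
\begin{equation}\label{eq:refine}
 C(\calU,\calF')^\vee\longrightarrow C(\calS,\calF')^\vee .
\end{equation}

\emph{Step 2: duality on the Stein pieces.} Let $T$ be the total complex of
\[
 \cdots\longrightarrow\bigoplus_{|\sigma|=2}C_{S_\sigma}(\calF)\otimes\det(E^\sigma)\longrightarrow\bigoplus_{i\in I}C_{S_i}(\calF),
\]
where the last column is in degree $0$ and the maps are alternating sums of inclusions. There are finitely many columns, and each is a complex of $\calD(G)$-modules by \S\ref{subsec:equivariant}. By Theorem~\ref{thm:Serre}, each column $A$ has cohomology only in degree $d$. Apply the quasi-isomorphisms $A\leftarrow\tau_{\leq d}A\to H^d(A)[-d]$ to all columns. This gives
\begin{equation}\label{eq:Stein}
 T[d]\simeq\Bigl[\cdots\to\bigoplus_{|\sigma|=2}H^d_c(S_\sigma,\calF)\otimes\det(E^\sigma)\to\bigoplus_{i\in I}H^d_c(S_i,\calF)\Bigr]\simeq C(\calS,\calF')^\vee .
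\end{equation}
The second isomorphism is Theorem~\ref{thm:Serre} again. It respects the differentials and the action of $G$ because the traces are compatible with open immersions.

\emph{Step 3: Mayer--Vietoris.} It remains to show that the sum map $T\to C_X(\calF)=R\Gamma_c(X,\calF)$ is a quasi-isomorphism. Consider families of compact sets $Z_i\subset S_i$, almost all empty, and put $Z_\sigma=\bigcap_{i\in\sigma}Z_i$. The sets $Z_\sigma$ are cofinal among the compact subsets of $S_\sigma$. The sets $\bigcup Z_i$ are cofinal among those of $X$, since \ref{P1} allows $Z_i=\overline{U_i}$. So our map is the filtered colimit of the maps
\[
 T(Z_1,\dots,Z_r)\longrightarrow C_{Z_1\cup\dots\cup Z_r}(\calF),
\]
where we have numbered the nonempty $Z_i$, and the source is defined like $T$ with $Z_\sigma$ in place of $S_\sigma$.

These maps are quasi-isomorphisms. For $r\leq1$ this is trivial, and for $r=2$ it is the Mayer--Vietoris sequence of the opens $X\setminus Z_1$ and $X\setminus Z_2$. The general case follows by induction, because $T(Z_1,\dots,Z_r)$ is the cone of
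\[
 T(Z_1\cap Z_r,\dots,Z_{r-1}\cap Z_r)\longrightarrow T(Z_1,\dots,Z_{r-1})\oplus C_{Z_r}(\calF).
\]
Together with \eqref{eq:refine} and \eqref{eq:Stein}, this proves the proposition.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth partially proper rigid space of pure dimension $d$, with a continuous action of a $p$-adic Lie group $G$ satisfying Assumption~\ref{ass}. For every $G$-equivariant vector bundle $\calF$ on $X$, there is an isomorphism
\[
 \bbD_{\BZ}(R\Gamma_c(X,\calF))\simeq R\Gamma_c(X,\bbD_{\GS}(\calF))
\]
in the derived category of solid $\calD(G)$-modules, and both sides are locally analytic.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:Serre}, and then Proposition~\ref{prop:cochains} for $\calF'$:
\[
 \bbD_{\BZ}(R\Gamma_c(X,\calF))\simeq\bbD_{\BZ}(C(\calU,\calF')^\vee)[d]\simeq R\Gamma_c(X,\calF')[d].\qedhere
\]
\end{proof}

\begin{remark}
In \cite{LSW} the symbol $R\Gamma_c$ denotes both the usual compactly supported cohomology and the functor $f_!$ of the solid six-functor formalism; the two are identified in Cor.~2.24 there. A reader who starts from $f_!$ can pass to our model as follows. On a partially proper space $Y$, the sheaf $\calF$ is the colimit of its local cohomology objects along the compact subsets $Z$. The functor $f_!$ commutes with colimits and agrees with $f_*$ on objects with compact support. So $f_!\calF=\varinjlim_ZR\Gamma_Z(Y,\calF)$, naturally in $Y$. For Stein $Y$ this lies in one degree, so naturality gives equivariance. In general, descent along $\calS$ represents $f_!\calF[d]$ by the equivariant complex in the middle of \eqref{eq:Stein}.
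\end{remark}

\subsection{The Drinfeld spaces}

\begin{corollary}\label{cor:Drinfeld}
Theorem~\ref{thm:intro} holds.
\end{corollary}

\begin{proof}
The space $\Dr$ is Stein \cite[\S1, Prop.~4]{SS91}, and $G=\PGL_n(L)$ acts continuously on it. It has an equivariant reduction map to the Bruhat--Tits building, and the preimages of the closed chambers form an admissible affinoid covering; see \cite[\S6]{Dri} and \cite[Ch.~3]{RZ}. The building is locally finite, and $G$ permutes its chambers transitively with compact open stabilizers. So the preimage $U$ of one closed chamber satisfies Assumption~\ref{ass}, and the Stein case of Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
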